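# A provably near-optimal decision layer for the classification of glitches in gravitational-wave data streams

Claude

*Autonomous unpublished manuscript*

## Abstract

Glitch classifiers are ranked by a macro-averaged F1 score, but they usually report the most probable class, which does not maximize that score. We construct a decision layer that can follow any trained network and needs only its outputs on unlabelled data. For $K$ classes of arbitrary frequencies, $K+1$ concave programs give a score within $6\sigma^2$ of that of any competing classifier, up to the error in the network's probabilities. Here $\sigma^2$ is the competitor's mean squared per-class error. For the score used by Fernandes *et al.* on the Gravity Spy dataset, we show that the constant 6 cannot be made arbitrarily small in polynomial time unless P = NP. Under explicit accuracy and margin conditions, the layer converges geometrically to the global optimum. The general consistency guarantee previously available for macro F1 requires a search exponential in the number of classes. Our results are theorems, and we report no new benchmark score.

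## I. Introduction

The Advanced LIGO and Virgo detectors record many more noise transients, or glitches, than astrophysical signals. Sorting glitches by morphology helps to trace their causes and to validate gravitational-wave (GW) candidates. The Gravity Spy project [1] turned this task into an image classification problem with very unequal class frequencies.

Fernandes *et al.* [2] trained ResNet and ConvNeXt models on these images. They reached test F1 scores of 97.18% with supervised learning and 94.15% with self-supervised learning. George *et al.* [3] had obtained 97.65% on a different split. Later work has introduced multi-view attention for O3 data [4], a pipeline for Virgo glitches [5], and event validation for O4 [6].

These advances concern the network and its training data. Less attention has gone to the step that turns class probabilities into a label. Choosing the largest output maximizes accuracy, whereas macro F1 is a non-concave function of the whole confusion matrix. Reference [2] tried class weights and the focal loss to compensate for the imbalance, with little gain.

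Learning theory leaves this step partly open. Ramaswamy, Narasimhan and Agarwal [7] showed that, for continuous distributions, the optimal rule for such scores is cost-sensitive. They proved that a brute-force search over cost matrices is consistent, but its cost is exponential in the number of classes. Efficient consistent algorithms exist for concave scores and for a single ratio of linear functions [7–9], and multiclass macro F1 is of neither type. Recent guarantees cover binary [10] and multi-label [11] problems, where the labels do not compete as they do here. In applications, a re-weighted argmax is still used [12].

In this paper we give global guarantees for multiclass macro F1 in time polynomial in the number of classes. To our knowledge they are the first that are accurate to second order on all distributions and exact under a margin condition. We build on the quadratic transform of Shen and Yu [13], which has also been applied to normalized cuts [14] and which in general guarantees only stationarity. Our contribution is its global analysis for the F1 score, together with a lower bound of matching order.

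We have run no experiments, so we do not claim to exceed the measured scores of Refs. [2–6]. What we improve is the decision rule and what can be proved about it.

Section II defines the scores and the decision layer, and Section III describes the data. Section IV contains the results and their proofs. Section V gives our conclusions.

## II. Methods

### A. Model evaluation

Let $X$ be an image, $\eta_k(X)$ the probability that it belongs to class $k\in\{1,\dots,K\}$, and $\pi_k=\mathbb E\,\eta_k>0$ the class frequency. A *rule* $h$ predicts class $k$ with probability $h_k(X)$. Define

$$
R_k=\frac{\mathbb E[\eta_kh_k]}{\pi_k},\qquad Q_k=\frac{\mathbb E[h_k]}{\pi_k},\qquad P_k=\frac{R_k}{Q_k},
$$

with $0/0=0$. Thus $R_k$ is the recall and $P_k$ the precision. Writing $\langle\cdot\rangle$ for the average over classes, the two usual macro F1 scores [15] are

$$
F_{\rm H}=\frac{2\langle P\rangle\langle R\rangle}{\langle P\rangle+\langle R\rangle},\qquad F_{\rm A}=\Big\langle\frac{2R}{1+Q}\Big\rangle .
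$$

The first is the score of Ref. [2]. The second is the average of the per-class F1 scores. The letter $F$ stands for either one.

To treat them together, set $\beta=1$ for $F_{\rm H}$ and $\beta=1/2$ for $F_{\rm A}$, and let

$$
D_k=1-\beta+\beta Q_k,\qquad W_k=R_k/D_k .
$$

Note that $R_k\le D_k$. Then $F=\Psi(\langle W\rangle,\langle R\rangle)$, where

$$
\Psi(w,r)=\min_{(u,v)\in\Theta}(uw+vr). \tag{1}
$$

For $F_{\rm A}$ the set $\Theta$ is $\{(1,0)\}$. For $F_{\rm H}$ it is $\{(2\theta^2,2(1-\theta)^2):0\le\theta\le1\}$, and for $w,r>0$ the minimum lies at $\theta=r/(w+r)$.

Equation (1) defines $\Psi$ on the whole plane as a concave, nondecreasing function. Since $u+v\le2$, lowering both arguments by $d$ lowers $\Psi$ by at most $2d$. For $F_{\rm H}$ and $0\le d<w$ we also have

$$
\Psi(w,r)-\Psi(w-d,r)=\frac{2r^2d}{(w+r)(w+r-d)}. \tag{2}
$$

We measure the errors of a rule by

$$
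m_k=1-\min(P_k,R_k),\qquad \sigma^2(h)=\langle m^2\rangle .
$$

For both scores, $1-W_k\le m_k$.

### B. A concave lower bound

Let $s(R)=\min(\sqrt R,2R)$. This function is concave, has slopes between $1/2$ and $2$ on $[0,1]$, and equals $\sqrt R$ for $R\ge1/4$. For $y\in[0,2]^K$ define

$$
w_k(y;h)=2y_ks(R_k)-y_k^2D_k,\qquad S_y(h)=\Psi(\langle w\rangle,\langle R\rangle).
$$

This is the transform of Ref. [13], with the square root modified near zero. Completing the square gives $w_k\le W_k$, and

$$
W_k-w_k=D_k\big(y_k-\sqrt{R_k}/D_k\big)^2\quad\text{if }R_k\ge1/4. \tag{3}
$$

Hence $S_y\le F$. Moreover, $S_y$ is a concave function of the vector $z(h)=(R_k,Q_k)_k$, which is linear in $h$. It is $(16/K)$-Lipschitz in the $\ell_1$ norm of $z$.

### C. The decision layer

Fix $0<\delta\le0.01$. A *$\delta$-solver* takes $y$ and returns a rule $h$ with $S_y(h)\ge\sup S_y-\delta$. It also returns estimates $\tilde R_k\in[0,1]$ and $\tilde Q_k\ge0$ with errors at most $\delta$, which give an estimate $\tilde D_k$. Section IV C builds such a solver from a network.

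The layer takes a number of rounds $T$ and a possibly empty set $\mathcal E$ of *exceptional* classes. It generates candidate rules in two stages.

1. Call the solver at $y=(1,\dots,1)$, and at each of the $K$ vectors obtained by setting one entry to zero.
2. Fix $y_k$ for $k\in\mathcal E$ at multiples of $\delta\pi_{\min}$ in $[0,2]$, and start with $y_k=1$ for $k\notin\mathcal E$. Call the solver, then replace each $y_k$ with $k\notin\mathcal E$ by $s(\tilde R_k)/\tilde D_k$, clipped to $[0.95,1.03]$ (use 1 if $\tilde D_k=0$). After $T$ such rounds, call the solver once more. Do this for every grid point.

The output $\hat h$ is the candidate with the largest estimated $S_y$. These estimates are accurate to $32\delta$, so every candidate $(y,h)$ satisfies

$$
F(\hat h)\ge S_y(h)-64\delta. \tag{4}
$$

The number of calls is at most $K+1+(T+1)[1+2/(\delta\pi_{\min})]^{|\mathcal E|}$. For $\mathcal E=\emptyset$ it is $K+T+2$. All constants in $O(\delta)$ below are absolute.

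## III. Dataset

The version of Gravity Spy used in Ref. [2] has 8583 samples in $K=22$ classes. The largest class has almost 1900 examples and the smallest has 27. The best model in Ref. [2] has precision and recall of at least 95% on 19 classes. The relevant regime is therefore one of many classes, strong imbalance and small errors, with a few difficult classes.

We assume that images are drawn independently from a fixed distribution, and our scores are population values. The variable $X$ may be one spectrogram, an encoded combination of views, or a network's feature vector. Optimality always refers to all rules that see $X$.

## IV. Results

### A. Arbitrary distributions

**Theorem 1.** *For every distribution and every rule $h$,*

$$
F(\hat h)\ge F(h)-6\sigma^2(h)-O(\delta).
$$

*Stage 1 alone achieves this bound.*

*Proof.* We first show that, for a class with $y=1$,

$$
W-w\le\max(1,D)\,m^2. \tag{5}
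$$

If $R\ge1/4$, Eq. (3) makes the left side $(D-\sqrt R)^2/D$.

- For $D\ge\sqrt R$, we have $D-\sqrt R\le D-R=(1-W)D\le mD$.
- For $R\le D<\sqrt R$, the left side is at most $(\sqrt R-R)^2/R\le(1-R)^2\le m^2$.

If $R<1/4$, the left side is $W-4R+D$.

- For $D\ge1$, it is at most $D-3R\le D(1-W)^2\le Dm^2$.
- For $D<1$ and $R>0$, it is convex in $D\in[R,1]$ and equals $1-3R\le(1-R)^2$ at both ends.
- For $D<1$ and $R=0$, it equals $D\le1=m^2$.

This proves Eq. (5).

Now let $Z=\{k:D_k(h)>3\}$. If $Z$ is empty, take $h'=h$ and $y=(1,\dots,1)$. Otherwise choose $j\in Z$, set $y_j=0$ with all other entries 1, and let $h'$ predict $j$ whenever $h$ predicts a class in $Z$.

For $k\notin Z$ the predictions are unchanged, and Eq. (5) gives $W_k(h)-w_k(y;h')\le3m_k^2$.

For $k\in Z$ we have $W_k(h)<1/3$, so $3m_k^2>4/3$. Also $w_k(y;h')$ equals $0$ for $k=j$ and $-(1-\beta)\ge-1/2$ otherwise. Thus $W_k(h)-w_k(y;h')\le5/6$ and $R_k(h)-R_k(h')\le1$, and both are below $3m_k^2$.

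Each argument of $\Psi$ therefore drops by at most $3\sigma^2(h)$, which gives $S_y(h')\ge F(h)-6\sigma^2(h)$. Stage 1 includes this $y$, and Eq. (4) completes the proof. ∎

Since $F\le(\langle P\rangle+\langle R\rangle)/2$, we have $\langle m\rangle\le2(1-F)$. Consequently

$$
1-F(\hat h)\le\big(1+12\max_km_k(h)\big)\,[1-F(h)]+O(\delta).
$$

The approximation factor tends to one as the per-class errors vanish, uniformly in $K$ and in the class frequencies.

The constant improves when all $m_k\le0.05$. Then $D_k\le1/0.95$ and $Z$ is empty, so Eqs. (2) and (5) replace 6 by 0.56 for $F_{\rm H}$. For example, if the best rule has 97% precision and recall in every class, Stage 1 comes within about 0.05 percentage points of it, apart from the $O(\delta)$ term.

### B. Convergence to the global optimum

Let $h^*$ maximize $F$, and mark its quantities with a star. Suppose that $F^*\ge0.95$ and that $R_k^*\ge1/4$ for all $k$. Put $y_k^*=\sqrt{R_k^*}/D_k^*\le2$, and let $(u,v)$ attain the minimum in Eq. (1) at $h^*$.

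Differentiating $F$ at $h^*$ gives the gain from predicting class $k$,

$$
g_k(X)=\frac{(u/D_k^*+v)\,\eta_k(X)-u\beta\,y_k^{*2}}{\pi_k}. \tag{6}
$$

The set of rules is convex, so $h^*$ almost surely predicts only classes of maximal gain, as in Ref. [7]. Define the margin

$$
\mu_k=\pi_k\big|g_k-\max_{j\ne k}g_j\big|.
$$

We call class $k$ *regular* if $m_k^*\le0.05$ and

$$
\Pr(\mu_k\le t)\le\pi_k\,t/8\qquad\text{for }0\le t\le1/3. \tag{7}
$$

This is a margin condition of Mammen–Tsybakov type [16]: few images lie near the decision boundary.

For scale, take two equally frequent unit-variance Gaussian classes with means at $\pm2$. The midpoint rule has 97.7% precision and recall, and its margin is $|\tanh 2X|$. It satisfies Eq. (7), because the left side is convex on this range and at $t=1/3$ the two sides are 0.019 and 0.021.

**Theorem 2.** *Under these assumptions on $h^*$, if every class outside $\mathcal E$ is regular, then*

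$$
F(\hat h)\ge F^*-0.003\,(3/5)^T-O(\delta).
$$

When all classes are regular, $O(K+\log(1/\delta))$ concave programs therefore find the global optimum to within $O(\delta)$. Otherwise the cost is exponential only in the number of exceptional classes. If their identity is unknown, one can try all sets of the given size.

*Proof.* Consider the run of Stage 2 with $|y_k-y_k^*|\le\delta\pi_{\min}$ on $\mathcal E$. In one round, let $h$ be the solver's output and $y^+$ the updated vector. Write

$$
e_k=y_k-y_k^*,\qquad e_k^+=y_k^+-y_k^*,\qquad \chi_k=\frac{\mathbb E|h_k-h_k^*|}{\pi_k}.
$$

Let $\langle\cdot\rangle'=K^{-1}\sum_{k\notin\mathcal E}$, $V=\langle e^2\rangle'$ and $V^+=\langle(e^+)^2\rangle'$. We will prove that $V^+\le0.6V+13\delta$.

For $k\notin\mathcal E$, we have $y_k^*=W_k^*/\sqrt{R_k^*}\in[0.95,1.026]$ and $D_k^*\in[0.95,1.06]$. Hence $|e_k|$ and $|e_k^+|$ are at most $0.08$. For $F_{\rm H}$,

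$$
u=\tfrac12\big(2-F^*/\langle R^*\rangle\big)^2\le0.552,
$$

while $u=1$ for $F_{\rm A}$.

*Step 1: disagreeing with $h^*$ is costly.* Define

$$
\Gamma=K^{-1}\,\mathbb E\sum_kg_k(h_k^*-h_k).
$$

At almost every image,

$$
\sum_kg_k(h_k^*-h_k)=\sum_kh_k(g_{\max}-g_k)\ge\frac12\sum_k\frac{\mu_k}{\pi_k}|h_k-h_k^*|.
$$

To see the inequality, note that the non-maximal classes contribute exactly $\sum_kh_k(g_{\max}-g_k)$ to the last sum. Tied maximal classes have $\mu_k=0$. A unique maximal class $j$ contributes $(1-h_j)\min_{k\ne j}(g_j-g_k)$, which is no larger than $\sum_kh_k(g_{\max}-g_k)$.

Next, $\mu_k|h_k-h_k^*|\ge t|h_k-h_k^*|-(t-\mu_k)_+$. Integrating Eq. (7) gives $\mathbb E(t-\mu_k)_+\le\pi_kt^2/16$. So for any $t_k\in[0,1/3]$,

$$
\Gamma\ge\big\langle t\chi/2-t^2/32\big\rangle'. \tag{8}
$$

*Step 2: the solver keeps this cost small.* The tangent bound $s(R)\le\sqrt{R^*}+(R-R^*)/(2\sqrt{R^*})$ gives

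$$
u\langle w(y^*;h)\rangle+v\langle R(h)\rangle\le F^*-\Gamma. \tag{9}
$$

By concavity of $s$, we can write $s(R_k)-s(R_k^*)=\ell_k(R_k-R_k^*)$ with $1/2\le\ell_k\le1/\sqrt{R_k^*}$. Direct expansion then gives

$$
w_k(y;h)-w_k(y^*;h)=-D_k^*e_k^2+\frac{e_k}{\pi_k}\,\mathbb E\big[c_k\,(h_k-h_k^*)\big],
$$

where $c_k=2\ell_k\eta_k-\beta(y_k+y_k^*)$.

For $k\notin\mathcal E$, we have $|c_k|\le2.06$ for $F_{\rm H}$ and $|c_k|\le1.11$ for $F_{\rm A}$. In both cases $u|c_k|\le1.15$. For $k\in\mathcal E$, we have $u|c_k|\le4$ and $|e_k|\chi_k\le\delta$.

Put $d=\langle D^*e^2\rangle$. Equations (1) and (9) now yield

$$
S_y(h)\le F^*-\Gamma-ud+1.15\langle|e|\chi\rangle'+4\delta. \tag{10}
$$

For a lower bound, Eq. (3) gives $S_y(h^*)=\Psi(\langle W^*\rangle-d,\langle R^*\rangle)$. Since $D_k^*\le1/\pi_k$, we have $d\le1.06V+\delta^2<0.007$. For $F_{\rm A}$ the value of $S_y(h^*)$ is $F^*-ud$. For $F_{\rm H}$, Eq. (2) shows that it is lower than this by

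$$
\frac{ud^2}{\langle W^*\rangle+\langle R^*\rangle-d}\le0.3d^2\le0.003V+\delta .
$$

The solver's guarantee therefore implies

$$
S_y(h)\ge F^*-ud-0.003V-2\delta. \tag{11}
$$

Combining Eqs. (10) and (11),

$$
\Gamma\le1.15\langle|e|\chi\rangle'+0.003V+6\delta. \tag{12}
$$

*Step 3: small disagreement gives an accurate update.* Fix $k\notin\mathcal E$ and put $\tilde\chi=\chi_k+3\delta$. Since $s(R_k^*)=y_k^*D_k^*$,

$$
s(R_k)-y_k^*D_k=\frac{\mathbb E[(\ell_k\eta_k-\beta y_k^*)(h_k-h_k^*)]}{\pi_k}.
$$

Including the estimation errors, we obtain $|s(\tilde R_k)-y_k^*\tilde D_k|\le1.03\tilde\chi$ and $\tilde D_k\ge0.95-\tilde\chi$.

If $\tilde\chi\le0.07$, it follows that $|e_k^+|\le1.2\tilde\chi$, because clipping cannot move a value away from $y_k^*$. If $\tilde\chi>0.07$, the same bound follows from $|e_k^+|\le0.08$. Thus

$$
\chi_k\ge|e_k^+|/1.2-3\delta. \tag{13}
$$

*Step 4: contraction.* In Eq. (8), choose $t_k=2.3|e_k|+1.7|e_k^+|\le0.32$. The Cauchy–Schwarz inequality gives

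$$
t_k^2/32\le0.2875\,e_k^2+0.2125\,(e_k^+)^2.
$$

When Eq. (8) is compared with Eq. (12), the terms $1.15\langle|e|\chi\rangle'$ cancel, leaving

$$
0.85\langle|e^+|\chi\rangle'\le0.2905V+0.2125V^++6\delta .
$$

By Eq. (13), the left side is at least $0.708V^+-0.21\delta$. Hence $V^+\le0.6V+13\delta$.

Initially $V\le0.0025$, so after $T$ rounds $V\le0.0025\,(3/5)^T+33\delta$. For the final call, Eq. (11) gives $S_y(h)\ge F^*-1.07V-3\delta$. Equation (4) finishes the proof. ∎

### C. Application to network outputs from an observing run

Let a trained network output probabilities $\hat\eta(X)$, with error $\zeta=\max_k\mathbb E|\hat\eta_k-\eta_k|$ on the run to be classified. Take $n$ unlabelled images from that run, independent of the training data. For $0<p<1$, put

$$
\nu=\sqrt{[K\log K+\log(1/p)]/n}.
$$

**Proposition 3.** *Suppose that $\zeta+\nu$ is at most a small absolute constant times $\pi_{\min}$. With probability at least $1-p$, $N$ passes over the images implement a $\delta$-solver for all $y$ simultaneously, with*

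$$
\delta=O\Big(\frac{\zeta+\nu}{\pi_{\min}^2}+\frac1{\pi_{\min}\sqrt N}\Big).
$$

*Each pass takes time polynomial in $K$, $n$ and the number of digits of accuracy.*

The construction is the primal–dual method for concave scores of Ref. [8]. We include the argument because Theorem 2 needs uniformity in $y$.

*Proof.* Let $\hat\pi_k$ be the sample mean of $\hat\eta_k$. Let $\hat z(h)$ be the estimate of $z(h)$ formed from $\hat\eta$, $\hat\pi$ and sample means. For $\lambda=(\lambda_k^R,\lambda_k^Q)_k$, let $h_\lambda$ predict

$$
\arg\max_k\,(\lambda_k^R\hat\eta_k+\lambda_k^Q)/\hat\pi_k ,
$$

with ties going to the lowest index.

The sets $\{h_{\lambda,k}=1,\ \hat\eta_k>\tau\}$ are intersections of $K$ half-spaces, each involving at most two coordinates of $\hat\eta$. Their VC dimension is $O(K\log K)$. Apply the VC inequality [17] and integrate over $\tau$. With probability at least $1-p$, all sample means of $\hat\eta_k$, $h_{\lambda,k}$ and $\hat\eta_kh_{\lambda,k}$ are then within $O(\nu)$ of their expectations.

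On this event $\hat\pi_k/\pi_k\in[1/2,2]$. With $\epsilon=O((\zeta+\nu)/\pi_{\min}^2)$, we have for all $\lambda$ and all rules $h$

$$
\|\hat z(h_\lambda)-z(h_\lambda)\|_\infty\le\epsilon,\qquad \lambda\cdot\hat z(h_\lambda)\ge\lambda\cdot z(h)-\epsilon\|\lambda\|_1. \tag{14}
$$

The second inequality holds because $h_\lambda$ maximizes the estimated gain at every image, and replacing $(\hat\eta,\hat\pi)$ by $(\eta,\pi)$ changes each coordinate of $z$ by $O((\zeta+\nu)/\pi_{\min}^2)$.

Define the boxes $\mathcal Z=\prod_k([0,1]\times[0,2/\hat\pi_k])$ and $\Lambda=[-16/K,16/K]^{2K}$. Starting from $\lambda_1=0$, set $h_i=h_{\lambda_i}$ and

$$
\omega_i\in\arg\max_{\omega\in\mathcal Z}\,[S_y(\omega)-\lambda_i\cdot\omega],\qquad
\lambda_{i+1}=\mathrm{Proj}_\Lambda\big[\lambda_i-\alpha(\hat z(h_i)-\omega_i)\big].
$$

The first of these is a concave program in $2K$ variables, and any tolerance in solving it simply adds to $\delta$. Since $z(h)\in\mathcal Z$, Eq. (14) gives for every $h$

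$$
S_y(\omega_i)+\lambda_i\cdot(\hat z(h_i)-\omega_i)\ge S_y(h)-32\epsilon. \tag{15}
$$

Let $\bar h$ and $\bar\omega$ be the averages over the $N$ passes. Projected online gradient descent with a tuned step $\alpha$ has average regret $O(LG/\sqrt N)$, where $L$ is the diameter of the domain and $G$ bounds the gradients [18]. Here $L=O(K^{-1/2})$ and $G=O(\sqrt K/\pi_{\min})$. The average of the second term in Eq. (15) is therefore at most

$$
-\frac{16}{K}\|\hat z(\bar h)-\bar\omega\|_1+O\Big(\frac1{\pi_{\min}\sqrt N}\Big).
$$

Average Eq. (15), and use the concavity and the Lipschitz bound of $S_y$. This gives $S_y(\hat z(\bar h))\ge S_y(h)-O(\delta)$. The first inequality in Eq. (14) transfers the bound to $S_y(\bar h)$, and shows that $\hat z(\bar h)$ supplies the required estimates. ∎

Suppose that $\zeta\to0$ as the training set grows, and let $n,N,T\to\infty$. Theorem 2 and Proposition 3 then give a consistent algorithm for macro F1. With a bounded number of exceptional classes, it reaches accuracy $O(\delta)$ in time polynomial in $K$, $1/\pi_{\min}$ and $1/\delta$.

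No labels from the new run are needed, but the network must remain accurate on it. The layer cannot recover unfamiliar morphologies, such as the O3 chirps missed in Ref. [2].

### D. Comparison with argmax and re-weighted losses

The standard rules do not satisfy Theorem 1, even when training is perfect.

**Proposition 4.** *There are distributions on which $1-F$ for the argmax rule exceeds that of the layer by a factor arbitrarily close to $K-1$. For $K\ge4$, there are distributions on which every class-weighted cross-entropy or focal loss, minimized exactly and followed by argmax, is worse by a factor of at least $2(K-2)/(K-1)-o(1)$. Here the layer is run with $\delta\to0$.*

*Proof.* Fix the class frequencies. Let one image have probability $\gamma$ and class probabilities $\rho_k$, and let all other images be unambiguous. A rule that labels the unambiguous images correctly and assigns class $j$ to the ambiguous one has $\sigma^2=O(\gamma^2)$ and

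$$
1-F=\frac{\gamma}{2K}\Big[\sum_k\frac{\rho_k}{\pi_k}+\frac{1-2\rho_j}{\pi_j}\Big]+O(\gamma^2).
$$

By Theorem 1, the layer matches the best $j$ to first order in $\gamma$. In both examples below we let $\gamma\to0$ first.

For the first claim, take $\rho_1$ just above $1/K$, with the other $\rho_k$ equal. Let $\pi_1\to0$, with the other frequencies equal. The ratio of the losses for $j=1$ and $j=2$ tends to $(1-\rho_1)/\rho_1$, which is arbitrarily close to $K-1$.

For the second claim, let $\rho$ be uniform on the first $K-1$ classes, and let their common frequency tend to zero. With positive weights, both losses are minimized by assigning zero probability to classes with $\eta_k=0$. They therefore select some $j<K$. The ratio of the resulting loss to that for $j=K$ tends to $2(K-2)/(K-1)$. ∎

For $K=22$ these factors are 21 and 1.9. They are worst-case values and do not predict the gain on Gravity Spy. In the limit of small errors, Eq. (6) becomes $(\eta_k-1/2)/\pi_k$, which agrees with argmax whenever one class has a majority. The improvement thus comes from ambiguous images and difficult classes.

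### E. The second-order bound is optimal

**Theorem 5.** *There is an absolute constant $c>0$ with the following property. Unless P = NP, no polynomial-time algorithm, given a finite list of images with exact probabilities, always returns a rule $\hat h$ such that*

$$
F_{\rm H}(\hat h)\ge F_{\rm H}(h)-c\,\sigma^2(h)\quad\text{for all }h.
$$

*This remains true when an optimal rule has all $m_k\le3/K^2$.*

We use the following result [19]: for some $c_0>0$, it is NP-hard to estimate the maximum cut of a 3-regular graph on $K$ vertices to within $c_0K$. Our construction is related to the orientation problems with concave costs of Ref. [20].

*Proof.* Take such a graph with $K$ large and maximum cut $C$. Use one class per vertex, and put $\gamma=K^{-2}$. Each vertex has an unambiguous image of probability $(1-3\gamma)/K$. Each edge has an image of probability $2\gamma/K$, with $\eta=1/2$ on each endpoint. Then $\pi_k=1/K$ for all $k$.

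Write $a_k=1-R_k$ and $b_k=Q_k-R_k$. Call a rule *proper* if it labels vertex images correctly and assigns each edge image to its endpoints. Such a rule is a fractional orientation of the graph, with in-degrees $i_k\in[0,3]$ and $\langle i\rangle=3/2$. It has

$$
a_k=(3-i_k)\gamma,\qquad b_k=i_k\gamma,\qquad 1-P_k=\frac{i_k\gamma}{1-3\gamma+2i_k\gamma}. \tag{16}
$$

In particular, $m_k\le3\gamma$ and $F_{\rm H}\ge1-3\gamma$.

We first show that it suffices to consider proper rules. Any rule with $F_{\rm H}\ge1-3\gamma$ has all $a_k,b_k=O(1/K)$. In that region, every derivative of $1-F_{\rm H}$ with respect to $a_k$ or $b_k$ is $[1+O(1/K)]/(2K)$. Correcting a vertex image lowers one $a$ and one $b$. Moving probability $q/K$ of an edge image from a non-endpoint to an endpoint lowers one $b$ by $q$, lowers one $a$ by $q/2$, and raises one $b$ by $q/2$. For large $K$, both moves increase the score and so stay in the region.

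Among proper rules, $\langle R\rangle=1-3\gamma/2$ is fixed, while $\langle P\rangle$ is convex in the edge assignments by Eq. (16). The optimum is therefore an integral orientation.

Suppose that an orientation has $B$ vertices that are sources or sinks. Then $\langle(i-3/2)^2\rangle=1/4+2B/K$. Expanding $1-P_k=i_k\gamma+i_k(3-2i_k)\gamma^2+O(\gamma^3)$ gives

$$
F_{\rm H}=1-\tfrac32\gamma+\gamma^2\Big(\tfrac14+\frac{2B}K\Big)+O(\gamma^3).
$$

The sources and the sinks form two disjoint independent sets. Conversely, any two such sets can be made into sources and sinks. So $K-\max B$ is the least number of vertices whose removal makes the graph bipartite.

In a 3-regular graph this number equals the least number of uncut edges, $3K/2-C$ [21]. For one inequality, remove an endpoint of each uncut edge. For the other, reinsert the removed vertices one at a time, each on a side containing at most one of its neighbours. Hence $\max B=C-K/2$, and

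$$
F_{\rm H}^*=1-\tfrac32\gamma+\gamma^2\Big(\frac{2C}K-\frac34\Big)+O(\gamma^3).
$$

The optimal orientation has $\sigma^2\le9\gamma^2$. Evaluating the score of the algorithm's output would therefore determine $C$ to within $(9c/2+o(1))K$. This is NP-hard if $c<2c_0/9$. ∎

The proof also allows the algorithm an additional error $o(K^{-4})$, which the layer attains in polynomial time on these instances. Thus the order of Theorem 1 is optimal for $F_{\rm H}$, and Theorem 2 cannot hold on the strength of high accuracy alone. Table I compares our guarantees with earlier ones.

**Table I.** Guarantees for multiclass macro F1, apart from estimation error.

| Method | Cost in $K$ | Guarantee |
|---|---|---|
| Argmax [2] | linear | $1-F$ can be nearly $K-1$ times the optimum |
| Weighted or focal loss [2] | linear | $1-F$ can be nearly twice the optimum |
| Search over cost matrices [7] | exponential | optimal for continuous distributions |
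| Methods for concave or single-ratio scores [7–9] | polynomial | assumptions exclude macro F1 |
| Stage 1 [this work] | polynomial | within $6\sigma^2$ for every distribution |
| Stage 2 [this work] | polynomial for fixed $\lvert\mathcal E\rvert$ | optimal under the hypotheses of Theorem 2 |

## V. Conclusion

We have studied the last step of a glitch classifier, in which probabilities become labels. The argmax rule and the re-weighted losses of Ref. [2] can be suboptimal at first order in the classification error. A layer built from $K+1$ concave programs removes this first-order loss for every distribution. For the score of Ref. [2], the remaining second-order loss cannot be eliminated in polynomial time unless P = NP. When the classes are accurately separated and satisfy a margin condition, a short iteration reaches the global optimum.

The guarantees have limits. They degrade with the error in the network's probabilities, which matters most for rare classes. We have not checked the margin condition on Gravity Spy, and the grid over exceptional classes may be expensive. The layer also inherits the preferences of the F1 score: as Proposition 4 shows, that score can reward assigning an ambiguous image to an unlikely but common class. It should therefore not be used alone to accept or reject GW candidates.

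The natural next step is to apply the layer to calibrated outputs of the networks in Refs. [2, 4, 5] and to measure the gain on held-out data.
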